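\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino,mathpazo}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\prn}{(\mathbf P_{\rho_n})}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sg}{\sigma}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Singular bubbling solutions: a short proof]{A short proof of local uniqueness and non-degeneracy for singular bubbling solutions of mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bartolucci, Jevnikar, Lee and Yang that solutions of the mean field equation which blow up at one singular source of non-integer strength are locally unique and non-degenerate. The source need not be a critical point of the Hamiltonian. No sharp expansion of the solutions is used. The proof combines the classical $O(1)$ profile estimate with a Pohozaev identity without boundary terms and Rellich's theorem on the sphere.
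\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $G(x,y)=-\frac1{2\pi}\log|x-y|+R(x,y)$ be its Dirichlet Green function. We study sequences of classical solutions of
\begin{equation*}
\begin{cases}
-\Delta u_n=\nu_n:=\rho_n\dfrac{he^{u_n}}{\int_\Omega he^{u_n}}\quad&\text{in }\Omega,\\
u_n=0&\text{on }\partial\Omega.
\end{cases}
\tag*{$\prn$}
\end{equation*}
Here $h=h_*\exp\big(-4\pi\sum_{j=1}^N\al_jG(x,p_j)\big)$, the function $h_*\in C^\infty(\overline\Omega)$ is positive, the sources $p_j\in\Omega$ are distinct, and $\al_j\in(0,\infty)\setminus\mathbb N$.

Equations of this kind describe conformal metrics with conical points, self-dual vortices and equilibria of two-dimensional flows. Their blow up analysis was developed in \cite{bcct,bt,bm,CLin4,Za2}, among other works. Local uniqueness and non-degeneracy of solutions concentrating away from the sources were established in \cite{bjly,bjly2}. This paper deals with concentration at a source.

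\begin{definition}\label{def}
A sequence $u_n$ of solutions of $\prn$ is a singular $1$-bubbling solution blowing up at $p_i$ if $\rho_n\to8\pi(1+\al_i)$ and $\nu_n\rightharpoonup8\pi(1+\al_i)\delta_{p_i}$ weakly as measures in $\Omega$.
\end{definition}

Write $h(x)=\overline h(x)|x-p_i|^{2\al_i}$, so that $\overline h$ is bounded on $\Omega$, and is smooth and positive near $p_i$. Following \cite{main}, set
\begin{align*}
\ell(p_i)&=\frac{2\pi^2}{(1+\al_i)\sin\frac{\pi}{1+\al_i}}
\left(\frac{1+\al_i}{\pi\overline h(p_i)}\right)^{\frac1{1+\al_i}}\Delta\log h_*(p_i),\\
\cH_{p_i}(x)&=8\pi(1+\al_i)\big(R(x,p_i)-R(p_i,p_i)\big)+\log\overline h(x)-\log\overline h(p_i).
\end{align*}
The linearization of $\prn$ at $u_n$ is
\begin{equation}\label{lin}
\begin{cases}
\Delta\phi+\nu_n\Big(\phi-\dfrac1{\rho_n}\displaystyle\int_\Omega\nu_n\phi\Big)=0\quad&\text{in }\Omega,\\
\phi=0&\text{on }\partial\Omega.
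\end{cases}
\end{equation}
Bartolucci, Jevnikar, Lee and Yang proved the following result.

\begin{thmA}[{\cite[Theorems 1.1 and 1.2]{main}}]
Suppose that
\begin{enumerate}
\item $\nabla\cH_{p_i}(p_i)=0$,
\item $\ell(p_i)\neq0$.
\end{enumerate}
Then any two singular $1$-bubbling solutions blowing up at $p_i$ with the same $\rho_n$ agree for large $n$, and for such solutions \eqref{lin} has no non-trivial solution when $n$ is large.
\end{thmA}

Their proof starts from the sharp expansions of Chen and Lin \cite{CLin4} and of Zhang \cite{Za2}. Wu and Zhang \cite{wz} treated several blow up points on a surface. Bartolucci, Yang and Zhang \cite{byz1,byz2} then removed condition (1), for general configurations of points, by means of expansions of still higher order. Recently Wu and Zou \cite{wuzou} used refined expansions of that kind to give a simpler uniqueness proof for regular points and negative sources.

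Our purpose is to show that no such expansion is needed for Theorem A. We prove it in the following form, where condition (1) is absent.

\begin{theorem}\label{th1}
Assume $\ell(p_i)\ne0$. If $u_n^{(1)}$ and $u_n^{(2)}$ are singular $1$-bubbling solutions of $\prn$ blowing up at $p_i$, with the same $\rho_n$, then $u_n^{(1)}=u_n^{(2)}$ for all large $n$.
\end{theorem}

\begin{theorem}\label{th2}
Assume $\ell(p_i)\ne0$. If $u_n$ is a singular $1$-bubbling solution of $\prn$ blowing up at $p_i$, then for all large $n$ the only solution of \eqref{lin} is $\phi\equiv0$.
\end{theorem}

\begin{remark}
These statements are contained in \cite{byz1,byz2}, which also cover several blow up points; our contribution is the proof. Apart from standard elliptic theory, it uses three facts about Liouville equations: the Brezis--Merle inequality \cite{bm}, the classification of entire solutions \cite{PT}, and the $O(1)$ profile estimate \cite{bcct}. The last one is also the starting point of the sharp expansions mentioned above.
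\end{remark}

As in \cite{main}, and before that in Lin and Yan \cite{ly}, we argue by contradiction. The normalized difference of two solutions converges, after scaling, to a multiple $b_0Y$ of the dilation mode of the bubble. One then shows that $b_0=0$, by a Pohozaev identity, and also that $b_0\ne0$. We carry out both steps differently.

First, we write the Pohozaev identity as a double integral of $\nu_n(x)\nu_n(y)$ against a fixed bounded kernel $\Phi$. We choose the vector field to be $x+ax^2$ near the source, in complex notation, with $a$ such that $\Phi$ vanishes to second order there. Dominated convergence then gives both the leading term of $\rho_n-8\pi(1+\al_i)$ and the equation $b_0=0$. Symmetrizing the Green function in this way is a known device in the study of concentration, see \cite{os,sch,ss}, and the use of conformal vector fields goes back to Kazdan and Warner \cite{KW}.

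Second, we normalize the difference in the Dirichlet norm instead of $L^\infty$. Since it is constant on $\partial\Omega$, it extends to the sphere, and Rellich's theorem gives $b_0\neq0$. Compact weighted embeddings have been used for linearized Liouville operators before, for instance in \cite{gp}. With this normalization the difference never has to be estimated pointwise, either in the neck or away from the blow up point.

Section \ref{sec:prelim} collects the facts we need about the bubble. Section \ref{sec:poh} contains the Pohozaev identity. In section \ref{sec:diff} we study the normalized difference and prove Theorem \ref{th1}. Theorem \ref{th2} is proved in section \ref{sec:nondeg}.

\section{Preliminaries about the blow up profile}\label{sec:prelim}

From now on $p_i=0$, and
\[
\al=\al_i,\qquad\beta=1+\al,\qquad\rho_*=8\pi\beta,\qquad\cH=\cH_{p_i},\qquad\Lambda=\Delta\log h_*(0).
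\]
Thus $\ell(p_i)\ne0$ means $\Lambda\neq0$. Also $\Delta\cH(0)=\Lambda$, because $\cH-\log h_*$ is harmonic near $0$. We write $B_s=B(0,s)$ and fix $r>0$ such that $\overline B_{2r}\subset\Omega$ contains no other source. The letter $C$ denotes constants independent of $n$. Set
\[
W(z)=\frac{8\beta^2|z|^{2\al}}{(1+|z|^{2\beta})^2},\qquad
Y(z)=\frac{1-|z|^{2\beta}}{1+|z|^{2\beta}},\qquad
E=L^1\big(\R^2,(1+|z|^2)\,dz\big).
\]
We have $\int_{\R^2}W=\rho_*$ and $W\le C(1+|z|)^{-4-2\al}$, so $W\in E$.

Given scales $\sg_n\to0^+$ and functions $f_n$ on $\Omega$, extended by zero, put $\hat f_n(z)=\sg_n^2f_n(\sg_nz)$. We say that $f_n$ \emph{has profile $W$} at the scale $\sg_n$ if
\begin{equation}\label{profile}
0\le\hat f_n\le CW\quad\text{in }\R^2,\qquad\hat f_n\to W\quad\text{locally uniformly}.
\end{equation}
By dominated convergence, this implies $\hat f_n\to W$ in $E$.

The following estimate is due to Bartolucci, Chen, Lin and Tarantello \cite{bcct}. We state it as in \cite[Theorem 1.1]{Za2}.

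\begin{thmB}
Let $\al\in(0,\infty)\setminus\mathbb N$ and $-\Delta w_n=|x|^{2\al}H_ne^{w_n}$ in $B_r$, where $C^{-1}\le H_n\le C$ and $|\nabla H_n|\le C$. Suppose that $\int_{B_r}|x|^{2\al}H_ne^{w_n}$ and the oscillation of $w_n$ on $\partial B_r$ are bounded. Suppose also that $\max_{\overline B_r}w_n\to+\infty$, and that $w_n$ is uniformly bounded above on compact subsets of $\overline B_r\setminus\{0\}$. Then
\[
\Big|w_n(x)-w_n(0)+2\log\Big(1+\frac{H_n(0)}{8\beta^2}e^{w_n(0)}|x|^{2\beta}\Big)\Big|\le C\quad\text{in }B_r.
\]
\end{thmB}

For a singular $1$-bubbling solution $u_n$ blowing up at $0$, define $\tilde u_n$ and $\sg_n>0$ by
\begin{equation}\label{scale}
\tilde u_n=u_n-\log\int_\Omega he^{u_n},\qquad\rho_n\overline h(0)\,e^{\tilde u_n(0)}\sg_n^{2\beta}=8\beta^2.
\end{equation}

\begin{lemma}\label{le:profile}
We have $\sg_n\to0$, and $\nu_n$ has profile $W$ at the scale $\sg_n$.
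\end{lemma}

\begin{proof}
We first check that $u_n$ is bounded away from the origin. Fix a small $s>0$ and write $u_n=u_n'+u_n''$, where $u_n'$ and $u_n''$ are the Green potentials of $\nu_n1_{B_s}$ and $\nu_n1_{\Omega\setminus B_s}$. Then $u_n'$ is bounded outside $B_{2s}$. By Definition \ref{def}, $\int_{\Omega\setminus B_s}\nu_n\to0$. The Brezis--Merle inequality \cite[Theorem 1]{bm} shows that $\int_\Omega e^{2|v|}\le C(\Omega)$ whenever $v$ is the Green potential of a function of $L^1$ norm at most $\pi$. Hence $\int_\Omega e^{2u_n''}\le C$.

Since $u_n\ge0$, we have $\tilde u_n\le u_n+C$ and $\nu_n\le Ce^{u_n}$. So $\nu_n$ is bounded in $L^2(\Omega\setminus B_{2s})$, and Green's formula shows that $u_n$ is bounded on $\overline\Omega\setminus B_{3s}$.

Moreover $\max_{\overline B_r}\tilde u_n\to+\infty$, because $\nu_n$ concentrates. Thus Theorem B applies to $w_n=\tilde u_n$ with $H_n=\rho_n\overline h$, and gives
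\begin{equation}\label{O1}
\big|\tilde u_n(x)-\tilde u_n(0)+2\log\big(1+|x/\sg_n|^{2\beta}\big)\big|\le C
\end{equation}
in $B_r$. In particular $\tilde u_n(0)\to+\infty$, that is, $\sg_n\to0$. Both $\tilde u_n$ and the logarithm have bounded oscillation on $\overline\Omega\setminus B_r$, so \eqref{O1} holds in all of $\Omega$.

Put $v_n(z)=\tilde u_n(\sg_nz)-\tilde u_n(0)$. On $\sg_n^{-1}\Omega$, by \eqref{scale} and \eqref{O1},
\[
-\Delta v_n=\hat\nu_n=8\beta^2\,\frac{\overline h(\sg_nz)}{\overline h(0)}\,|z|^{2\al}e^{v_n}\le CW.
\]
By \eqref{O1} and elliptic estimates, $v_n$ is precompact in $C^1_{\rm loc}(\R^2)$. Any limit $v$ satisfies $-\Delta v=8\beta^2|z|^{2\al}e^v$, $\int_{\R^2}|z|^{2\al}e^v<\infty$ and $v(0)=0$. Since $\al\notin\mathbb N$, the finite mass solutions of this equation are the functions $\tau-2\log(1+e^\tau|z|^{2\beta})$, $\tau\in\R$, by Prajapat and Tarantello \cite{PT}. Here $\tau=v(0)=0$, so $\hat\nu_n\to W$ locally uniformly.
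\end{proof}

The next lemma is the finite energy version of a known fact, see \cite[Lemma 2.1]{Za2} and \cite[Corollary 2.2]{CLin4}. We include the usual proof.

\begin{lemma}\label{le:kernel}
If $\zeta\in H^1_{\rm loc}(\R^2)$ satisfies $-\Delta\zeta=W\zeta$ and $\nabla\zeta\in L^2(\R^2)$, then $\zeta$ is a multiple of $Y$.
\end{lemma}

\begin{proof}
Use the coordinates $t=\beta\log|z|$ and $\theta=\arg z$. The Fourier coefficient $c(t)$ of $\zeta$ along $\cos k\theta$ or $\sin k\theta$ satisfies
\[
c''+\frac{2}{\cosh^2t}\,c=\kappa^2c,\qquad\kappa=\frac k\beta,\qquad c'\in L^2(\R).
\]
If $k\ge1$, then $\kappa\notin\{0,1\}$ because $\beta\notin\mathbb N$. The functions $e^{\pm\kappa t}(\kappa\mp\tanh t)$ solve the equation. Each of them, together with its derivative, grows exponentially at one end of $\R$ and decays at the other, and they grow at opposite ends. So they form a basis of solutions, and $c=0$. If $k=0$, a basis is given by $\tanh t=-Y$ and $t\tanh t-1$, and the derivative of the latter is not in $L^2(\R)$.
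\end{proof}

\section{A symmetric Pohozaev identity}\label{sec:poh}

We identify $\R^2$ with $\mathbb C$. A dot denotes the Euclidean scalar product, while $ax$ and $x^2$ are complex products. Let $a\in\mathbb C$ be determined by
\begin{equation}\label{a}
2\al\re(ax)=x\cdot\nabla\cH(0)\quad\text{for all }x,
\end{equation}
and fix a vector field $X\in C_c^\infty(B_{2r};\R^2)$ with $X(x)=x+ax^2$ in $B_r$. Under condition (1) of Theorem A, we simply have $a=0$. Define
\begin{align*}
A(x)&=\dv X(x)+X(x)\cdot\nabla\log h(x),\\
K(x,y)&=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y),\\
\Phi(x,y)&=A(x)+A(y)+\rho_*K(x,y).
\end{align*}
Since $X\cdot\nabla\log|x|=\re(X/x)$, we have
\begin{equation}\label{A}
A(x)=2\beta+(2\beta+2)\re(ax)+X(x)\cdot\nabla\log\overline h(x)\quad\text{in }B_r.
\end{equation}
So $A$ is smooth with compact support in $\Omega$, and $A(0)=2\beta$. Next,
\begin{equation}\label{K}
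K(x,y)=-\frac1{2\pi}\re\frac{X(x)-X(y)}{x-y}+X(x)\cdot\nabla_xR(x,y)+X(y)\cdot\nabla_yR(x,y).
\end{equation}
The quotient is bounded, and it equals $1+a(x+y)$ on $B_r\times B_r$. The function $\nabla_xR(x,y)$ is bounded on $\overline B_{2r}\times\Omega$, by the maximum principle in $y$. Hence $\Phi$ is symmetric, bounded on $\Omega\times\Omega$, and smooth on $B_r\times B_r$. It defines the symmetric bilinear form
\[
\cQ(f,g)=\int_\Omega\int_\Omega\Phi(x,y)f(x)g(y)\,dx\,dy.
\]

\begin{lemma}\label{le:poh}
Let $u_n$ solve $\prn$.
\begin{itemize}
\item[(i)] We have $\displaystyle\cQ(\nu_n,\nu_n)=2(\rho_n-\rho_*)\int_\Omega A\nu_n$.
\item[(ii)] If $\xi\in C^2(\overline\Omega)$ is constant on $\partial\Omega$, $-\Delta\xi=\nu_n\xi$ and $\int_\Omega\nu_n\xi=0$, then
\[
\cQ(\nu_n\xi,\nu_n)=(\rho_n-\rho_*)\int_\Omega A\nu_n\xi.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $f,g$ be bounded, with Green potentials $Gf,Gg$. By Fubini's theorem,
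\begin{equation}\label{fub}
\cQ(f,g)=\int_\Omega g\int_\Omega Af+\int_\Omega f\int_\Omega Ag
+\rho_*\int_\Omega\big(f\,X\cdot\nabla Gg+g\,X\cdot\nabla Gf\big).
\end{equation}
Since $X(0)=0$, the field $\nu_nX$ belongs to $C^1_c(\Omega)$, and
\[
\dv(\nu_nX)=A\nu_n+\nu_nX\cdot\nabla u_n.
\]
Integrating, we get $\int_\Omega\nu_nX\cdot\nabla u_n=-\int_\Omega A\nu_n$. As $G\nu_n=u_n$ and $\int_\Omega\nu_n=\rho_n$, formula \eqref{fub} gives (i).

In the same way, integrating $\dv(\xi\nu_nX)$ gives
\[
\int_\Omega\big(\nu_n\xi\,X\cdot\nabla u_n+\nu_nX\cdot\nabla\xi\big)=-\int_\Omega A\nu_n\xi.
\]
As $G(\nu_n\xi)$ differs from $\xi$ by a constant, \eqref{fub} gives (ii).
\end{proof}

The choice \eqref{a} is made so that $\cQ$ is of order $\sg_n^2$ on functions concentrated at the scale $\sg_n$.

\begin{lemma}\label{le:limit}
Let $\sg_n\to0$. Suppose that $\hat f_n\to f$ and $\hat g_n\to g$ in $E$, where $f$ and $g$ are radial. Then $\int_\Omega Af_n\to2\beta\int_{\R^2}f$, and
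\[
\sg_n^{-2}\cQ(f_n,g_n)\to\frac\Lambda2\int_{\R^2}\int_{\R^2}\big(|z|^2+|w|^2\big)f(z)g(w)\,dz\,dw.
\]
\end{lemma}

\begin{proof}
The first limit holds because $A$ is bounded and continuous, with $A(0)=2\beta$. For $x\in B_r$, formula \eqref{K} reads
\[
\rho_*K(x,0)=-4\beta-4\beta\re(ax)+\rho_*X(x)\cdot\nabla_xR(x,0).
\]
Adding $A(x)+A(0)$ and using \eqref{A} and \eqref{a}, we find
\[
\Phi(x,0)=X(x)\cdot\nabla\cH(x)-2\al\re(ax)=q(x)+O(|x|^3),
\]
where
\[
q(x)=x\cdot\nabla^2\cH(0)\,x+(ax^2)\cdot\nabla\cH(0).
\]
The second term of $q$ has mean zero on circles centered at $0$. So the mean of $q$ on $\{|x|=s\}$ is $\frac12\Delta\cH(0)s^2=\frac12\Lambda s^2$.

Since $\Phi$ is symmetric and smooth near $(0,0)$, its Taylor expansion there is
\[
\Phi(x,y)=q(x)+q(y)+q_1(x,y)+O(|x|^3+|y|^3)
\]
with $q_1$ bilinear. Since $\Phi$ is bounded, it follows that $|\Phi(x,y)|\le C(|x|^2+|y|^2)$ on all of $\Omega\times\Omega$.

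Let $\Phi_n(z,w)=\sg_n^{-2}\Phi(\sg_nz,\sg_nw)$, extended by zero. Then
\[
|\Phi_n|\le C(1+|z|^2)(1+|w|^2),\qquad\Phi_n\to q(z)+q(w)+q_1(z,w)\quad\text{pointwise}.
\]
Using first the convergence in $E$ and then dominated convergence, we obtain
\begin{align*}
\sg_n^{-2}\cQ(f_n,g_n)&=\iint\Phi_n(z,w)\hat f_n(z)\hat g_n(w)=\iint\Phi_n(z,w)f(z)g(w)+o(1)\\
&=\iint\big(q(z)+q(w)+q_1(z,w)\big)f(z)g(w)+o(1).
\end{align*}
As $f$ and $g$ are radial, $q_1$ contributes nothing and $q$ may be replaced by its circular mean.
\end{proof}

As a first consequence, we recover the leading term in the mass expansion of \cite{CLin4}.

\begin{lemma}\label{le:mass}
For a singular $1$-bubbling solution blowing up at $0$, with $\sg_n$ as in \eqref{scale},
\[
\lim_{n\to\infty}\frac{\rho_n-\rho_*}{\sg_n^2}=\frac{\Lambda}{4\beta}\int_{\R^2}|z|^2W.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{le:profile} and \ref{le:limit}, $\sg_n^{-2}\cQ(\nu_n,\nu_n)\to\Lambda\rho_*\int|z|^2W$ and $\int_\Omega A\nu_n\to2\beta\rho_*$. Now apply Lemma \ref{le:poh}(i).
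\end{proof}

Since $\int|z|^2W=8\pi^2/\sin(\pi/\beta)$, the lemma says that $\rho_n-\rho_*=(\ell(p_i)+o(1))e^{-\tilde u_n(0)/\beta}$. The value of the integral will not be needed.

\section{The normalized difference and the proof of Theorem \ref{th1}}\label{sec:diff}

In the next two lemmas $\sg_n\to0$, the functions $V_n$ have profile $W$ at the scale $\sg_n$, and $\xi_n\in C^2(\overline\Omega)$ satisfy
\begin{equation}\label{xi}
\begin{cases}
-\Delta\xi_n=V_n\xi_n\quad&\text{in }\Omega,\\
\xi_n=d_n&\text{on }\partial\Omega,
\end{cases}
\qquad\int_\Omega V_n\xi_n=0,\qquad\int_\Omega|\nabla\xi_n|^2=1,
\end{equation}
for some constants $d_n$. We put $f_n=V_n\xi_n$.

\begin{lemma}\label{le:compact}
Along a subsequence, $\hat f_n\to b_0WY$ in $E$ for some $b_0\neq0$.
\end{lemma}

\begin{proof}
Testing the equation with $\xi_n-d_n$ gives $\int_\Omega V_n\xi_n^2=1$. Let $\zeta_n(z)=\xi_n(\sg_nz)$, extended by $d_n$ outside $\sg_n^{-1}\Omega$. Then $\hat f_n=\hat V_n\zeta_n$ and
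\begin{equation}\label{zeta}
\int_{\R^2}|\nabla\zeta_n|^2=\int_{\R^2}\hat V_n\zeta_n^2=1,\qquad\int_{\R^2}\hat V_n\zeta_n=0.
\end{equation}
The function $\zeta_n$ is Lipschitz and constant near infinity. By stereographic projection, which preserves the Dirichlet integral, we regard it as an element of $H^1(\mathbb S^2)$.

Consider the finite measure $d\mu=(1+|z|^2)W\,dz$. Its density with respect to the spherical measure $4(1+|z|^2)^{-2}dz$ is $O((1+|z|)^{2-2\al})$. Since $\al>0$, this density lies in $L^s(\mathbb S^2)$ for some $s>1$. By Rellich's theorem, $H^1(\mathbb S^2)$ embeds compactly in $L^p(\mathbb S^2)$ for every finite $p$. By H\"older's inequality, it therefore embeds compactly in $L^2(\mu)$.

Let $m_n$ be the spherical mean of $\zeta_n$. By Poincar\'e's inequality, $\zeta_n-m_n$ is bounded in $H^1(\mathbb S^2)$, and hence in $L^2(\mu)$. By \eqref{zeta} and \eqref{profile},
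\[
m_n\int_{\R^2}\hat V_n=-\int_{\R^2}\hat V_n(\zeta_n-m_n)=O(1),\qquad\int_{\R^2}\hat V_n\to\rho_*,
\]
so $m_n$ is bounded too. Along a subsequence, $\zeta_n\to\zeta$ weakly in $H^1(\mathbb S^2)$ and strongly in $L^2(\mu)$.

The ratio $\hat V_n/W$ is bounded and tends to $1$ almost everywhere, so also $(\hat V_n/W)\zeta_n\to\zeta$ in $L^2(\mu)$. Consequently
\[
\hat f_n\to W\zeta\quad\text{in }E,\qquad\int_{\R^2}W\zeta^2=\lim_{n\to\infty}\int_{\R^2}\hat V_n\zeta_n^2=1.
\]
Finally, $-\Delta\zeta_n=\hat f_n$ on the domains $\sg_n^{-1}\Omega$, which exhaust $\R^2$. Hence $-\Delta\zeta=W\zeta$ in $\R^2$. Lemma \ref{le:kernel} gives $\zeta=b_0Y$, and $b_0\ne0$ because $\zeta\not\equiv0$.
\end{proof}

\begin{lemma}\label{le:key}
Suppose in addition that $g_n$ has profile $W$ at the scale $\sg_n$, that $\rho_n-\rho_*=O(\sg_n^2)$, and that
\begin{equation}\label{key}
\cQ(f_n,g_n)=(\rho_n-\rho_*)\int_\Omega Af_n\quad\text{for all }n.
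\end{equation}
Then $\Lambda=0$.
\end{lemma}

\begin{proof}
Pass to the subsequence of Lemma \ref{le:compact}. Since $\int_\Omega f_n=0$ and $b_0\ne0$, we have $\int WY=0$. Divide \eqref{key} by $\sg_n^2$ and apply Lemma \ref{le:limit} with $f=b_0WY$ and $g=W$. The right hand side tends to zero, and we obtain
\[
\frac{\Lambda\rho_*b_0}{2}\int_{\R^2}|z|^2WY=0.
\]
But $Y$ has the sign of $1-|z|^2$, so
\[
\int_{\R^2}|z|^2WY=\int_{\R^2}(|z|^2-1)WY<0.
\]
Hence $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $u_n^{(1)}\ne u_n^{(2)}$ along a subsequence, and let $\nu_n^{(j)}$, $\tilde u_n^{(j)}$, $\sg_n^{(j)}$ be associated with $u_n^{(j)}$. The two solutions have the same $\rho_n$, and $\Lambda\neq0$. So Lemma \ref{le:mass} gives
\[
\sg_n^{(2)}/\sg_n^{(1)}\to1,\qquad\rho_n-\rho_*=O(\sg_n^2),\qquad\text{where }\sg_n:=\sg_n^{(1)}.
\]
Since $W(tz)\le CW(z)$ for $\frac12\le t\le2$, Lemma \ref{le:profile} shows that both $\nu_n^{(1)}$ and $\nu_n^{(2)}$ have profile $W$ at the scale $\sg_n$. The same is then true of
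\[
V_n=\rho_nh\int_0^1e^{t\tilde u_n^{(1)}+(1-t)\tilde u_n^{(2)}}\,dt\qquad\text{and}\qquad g_n=\frac{\nu_n^{(1)}+\nu_n^{(2)}}2,
\]
which lie between $\nu_n^{(1)}$ and $\nu_n^{(2)}$ at every point. Set
\[
\varepsilon_n=\|\nabla(u_n^{(1)}-u_n^{(2)})\|_{L^2(\Omega)}>0,\qquad
\xi_n=\frac{\tilde u_n^{(1)}-\tilde u_n^{(2)}}{\varepsilon_n}.
\]
Then $f_n=V_n\xi_n=(\nu_n^{(1)}-\nu_n^{(2)})/\varepsilon_n$ has integral zero, and \eqref{xi} holds. By the symmetry of $\cQ$ and Lemma \ref{le:poh}(i),
\[
\cQ(f_n,g_n)=\frac{\cQ(\nu_n^{(1)},\nu_n^{(1)})-\cQ(\nu_n^{(2)},\nu_n^{(2)})}{2\varepsilon_n}=(\rho_n-\rho_*)\int_\Omega Af_n.
\]
This is \eqref{key}. Lemma \ref{le:key} gives $\Lambda=0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{th2}}\label{sec:nondeg}

Suppose that, along a subsequence, \eqref{lin} has a solution $\phi_n\not\equiv0$. We may assume $\|\nabla\phi_n\|_{L^2(\Omega)}=1$. Take $\sg_n$ as in \eqref{scale} and set
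\[
\xi_n=\phi_n-\frac1{\rho_n}\int_\Omega\nu_n\phi_n,\qquad V_n=g_n=\nu_n.
\]
Then \eqref{xi} holds. By Lemma \ref{le:profile}, $V_n$ and $g_n$ have profile $W$. By Lemma \ref{le:mass}, $\rho_n-\rho_*=O(\sg_n^2)$. Identity \eqref{key} is Lemma \ref{le:poh}(ii). Hence $\Lambda=0$ by Lemma \ref{le:key}, which contradicts $\ell(p_i)\ne0$. \qed

\begin{thebibliography}{99}

\bibitem{bcct} D. Bartolucci, C.C. Chen, C.S. Lin, G. Tarantello, \emph{Profile of blow-up solutions to mean field equations with singular data}, Comm. Partial Differential Equations \textbf{29} (2004), 1241--1265.

\bibitem{bjly} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Uniqueness of bubbling solutions of mean field equations}, J. Math. Pures Appl. \textbf{123} (2019), 78--126.

\bibitem{bjly2} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Non degeneracy, mean field equations and the Onsager theory of 2D turbulence}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 397--426.

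\bibitem{main} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Local uniqueness and non-degeneracy of blow up solutions of mean field equations with singular data}, arXiv:1905.11749.

\bibitem{bt} D. Bartolucci, G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. \textbf{229} (2002), 3--47.

\bibitem{byz1} D. Bartolucci, W. Yang, L. Zhang, \emph{Asymptotic analysis and uniqueness of blowup solutions of non-quantized singular mean field equations}, arXiv:2401.12057.

\bibitem{byz2} D. Bartolucci, W. Yang, L. Zhang, \emph{Non degeneracy of blow-up solutions of non-quantized singular Liouville-type equations and the convexity of the mean field entropy of the Onsager vortex model with singular sources}, arXiv:2409.04664.

\bibitem{bm} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991), 1223--1253.

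\bibitem{CLin4} C.C. Chen, C.S. Lin, \emph{Mean field equations of Liouville type with singular data: sharper estimates}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 1237--1272.

\bibitem{gp} M. Grossi, A. Pistoia, \emph{Multiple blow-up phenomena for the sinh-Poisson equation}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 287--320.

\bibitem{KW} J.L. Kazdan, F.W. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{ly} C.S. Lin, S. Yan, \emph{On the mean field type bubbling solutions for Chern--Simons--Higgs equation}, Adv. Math. \textbf{338} (2018), 1141--1188.

\bibitem{os} H. Ohtsuka, T. Suzuki, \emph{Palais--Smale sequence relative to the Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations \textbf{17} (2003), 235--255.

\bibitem{PT} J. Prajapat, G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 967--985.

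\bibitem{sch} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations \textbf{20} (1995), 1077--1104.

\bibitem{ss} T. Senba, T. Suzuki, \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations \textbf{6} (2001), 21--50.

\bibitem{wz} L. Wu, L. Zhang, \emph{Uniqueness of bubbling solutions of mean field equations with non-quantized singularities}, arXiv:1906.05914.

\bibitem{wuzou} L. Wu, W. Zou, \emph{A simple proof of the uniqueness of blow-up solutions of mean field equations}, arXiv:2601.14306.

\bibitem{Za2} L. Zhang, \emph{Asymptotic behavior of blowup solutions for elliptic equations with exponential nonlinearity and singular data}, Commun. Contemp. Math. \textbf{11} (2009), 395--411; arXiv:0810.5143.

\end{thebibliography}
\end{document}
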